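\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcounter{PAR}[section]
\renewcommand{\thePAR}{\thesection.\arabic{PAR}}
\newcommand{\PAR}{\par\addvspace{2ex}\noindent\refstepcounter{PAR}{\bf\thePAR.} }
\newcommand{\A}{\mathscr A}
\newcommand{\Ai}{\mathscr A^\infty}
\newcommand{\cD}{\mathcal D}\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}\newcommand{\cU}{\mathcal U}
\newcommand{\se}{\sigma_{\rm ess}}
\newcommand{\vf}{\varphi}\newcommand{\ve}{\varepsilon}
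\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Localizations at infinity and essential spectrum\\ of infinite quantum spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We prove that an interacting quantum spin system on $\mathbb Z^d$ has one sector, a finite dimensional ground space and a spectral gap whenever its localizations at infinity are regular, and we express its essential spectrum, at all energies, through their spectra. For a chain the only hypothesis is that each localization has a unique ground state and that this state is gapped.
\end{abstract}
\tableofcontents

\section{Introduction}

Georgescu and Iftimovici \cite{GI} described the essential spectrum of a Hamiltonian on $L^2(X)$ by means of the limits at infinity of its translates. We take up the same question for infinitely many interacting degrees of freedom. Here the Hilbert space is not given in advance, there is no free Hamiltonian and no conserved particle number, and the existence of a gap is part of the problem. Earlier work is discussed in Subsection \ref{ss:hist}.

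\PAR
Let $X=\mathbb Z^d$ with the maximum norm, $X_r=\{y\mid |y|\le r\}$ and $\br y=1+|y|$. Each site carries a copy of $M_q(\mathbb C)$, $q\geq2$. We denote by $\A_Y$ the $C^*$-algebra of the sites in $Y\subset X$, by $\A=\A_X$ the full algebra, and by $\tau_x$ the translations.

Fix two numbers $r_0,M_0$. An \emph{interaction} is a family $\Phi=(\Phi_x)_{x\in X}$ with $\Phi_x=\Phi_x^*\in\A_{x+X_{r_0}}$ and $\|\Phi_x\|\le M_0$. The set $\cI$ of interactions is compact in the product topology, and $X$ acts on it by $(x.\Phi)_y=\tau_{-x}\Phi_{x+y}$. As in \cite{GI}, the limit points of $x.\Phi$ for $x\to\infty$ are the \emph{localizations at infinity} of $\Phi$. They form a compact invariant set $\ell(\Phi)$.

The derivation $\partial A=\sum_x[\Phi_x,A]$ generates the dynamics $\alpha_t=e^{it\partial}$. A representation of $\A$ has \emph{positive energy} if $\alpha_t$ is implemented in it by $e^{itK}$ with $K\ge0$. A state $\omega$ is a \emph{ground state} if $\omega(A^*\partial A)\ge0$ for all local $A$. Its GNS space $\cH$, with cyclic vector $\Omega$, then carries the Hamiltonian $H\ge0$ defined by $HA\Omega=(\partial A)\Omega$. The state is \emph{gapped} if $0$ is a simple isolated eigenvalue of $H$; it is then pure. We write $\sigma^+(H)=\sigma(H)\setminus\{0\}$.

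We say that $\Phi$ \emph{has one sector} if all its positive energy representations are multiples of a single irreducible one. The Hamiltonians of all pure ground states are then unitarily equivalent to one operator $H_\Phi$. If moreover $0\notin\se(H_\Phi)$, we call $\Phi$ \emph{Fredholm}.

\begin{theorem}\label{th:chain}
Let $d=1$. Assume that each $\Psi\in\ell(\Phi)$ has exactly one ground state and that this state is gapped. Then $\Phi$ and its localizations are Fredholm, the gaps of the localizations have a positive lower bound, and
\begin{equation}\label{eq:main}
\se(H_\Phi)=\bigcup_{\Psi\in\ell(\Phi)}\big(\sigma(H_\Phi)+\sigma^+(H_\Psi)\big).
\end{equation}
\end{theorem}

Nothing is assumed about the ground states of $\Phi$ itself, no uniformity in $\Psi$ is required, and no closure is taken in \eqref{eq:main}. Each application of \eqref{eq:main} lowers the energy by a definite amount, so iteration gives a formula of HVZ type.

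\begin{corollary}\label{co:hvz}
Let $\Sigma$ be the additive semigroup generated by the sets $\sigma^+(H_\Psi)$, $\Psi\in\ell(\Phi)$. Then $\se(H_\Phi)=\sigma_{\rm disc}(H_\Phi)+\Sigma$. The bottom of $\se(H_\Phi)$ is the infimum of the gaps of the localizations, and this infimum is attained.
\end{corollary}

\begin{remark}
Uniqueness of the ground states at infinity cannot be omitted. Consider the ferromagnetic Ising chain in which a domain wall costs $1$ and a down spin at $x$ costs $\br x^{-1}$. The state with all spins up is gapped, and the energies of single droplets are dense in $[2,\infty)$. The only localization is the chain in zero field, whose spectrum is $\{0,2,4,\dots\}$. So the right hand side of \eqref{eq:main} misses the interval $(2,4)$.
\end{remark}

\PAR
We pass to arbitrary dimension. The letter $f$ always denotes a positive function, on $X$ or on $\mathbb Z$, which decreases faster than any power; it may change from line to line. A state $\omega$ is \emph{short-range entangled} if $\omega\circ\beta$ is a pure product state for some automorphism $\beta$ such that
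\begin{equation}\label{eq:sre}
\|[\beta(u),v]\|\le f(y-z)\|u\|\|v\|,\qquad u\in\A_{\{y\}},\ v\in\A_{\{z\}}.
\end{equation}

\begin{definition}
An interaction is \emph{regular} if it has one sector and a gapped short-range entangled ground state.
\end{definition}

Two criteria of regularity are given in Proposition \ref{pr:reg}. The first reduces Theorem \ref{th:chain} to the following statement, which is our main result.

\begin{theorem}\label{th:main}
Let $\cK\subset\cI$ be a compact invariant set of regular interactions. There are a closed neighborhood $\cU$ of $\cK$ and a number $\delta>0$ with the following properties.\\
{\rm(1)} If $x.\Phi\in\cU$ for all $x$, then $\Phi$ has one sector and a unique ground state, which is gapped with gap at least $\delta$.\\
{\rm(2)} If $x.\Phi\in\cU$ for all but finitely many $x$, then $\Phi$ is Fredholm, and \eqref{eq:main} and Corollary \ref{co:hvz} hold.\\
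In particular, {\rm(2)} applies with $\cK=\ell(\Phi)$ if all the localizations of $\Phi$ are regular.
\end{theorem}

\begin{remark}
The condition $x.\Phi\in\cU$ is satisfied as soon as $\Phi$ is close, on a cube of fixed size around $x$, to some member of $\cK$. This member may depend on $x$. Thus the theorem is a local to global principle: $\Phi$ need not be close to any interaction known to be gapped.
\end{remark}

\begin{remark}
Localizations with broken symmetry or with anyons have several sectors and are not covered. For $d\ge2$ we do not know whether short-range entanglement can be removed from the hypothesis. It is used only to obtain Proposition \ref{pr:gen}.
\end{remark}

\PAR
In \cite{GI} the central object is the ideal of compact operators. Here it is the left ideal generated by the operators which lower the energy. This ideal is defined without choosing a representation, and its generators depend locally and continuously on $\Phi$.

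For a regular interaction we show that it approximates the operators which restore the ground state in a cube. From such operators we build dissipative generators which erase information near one site and leave all states of low energy fixed. These properties persist for nearby interactions. Generators attached to different sites can be added, even when they come from different localizations, and their sum plays the r\^ole of a parametrix.

\PAR\label{ss:hist}
For one particle, formulas like \eqref{eq:main} are due to Rabinovich, Roch and Silbermann \cite{RRS}, Georgescu and Iftimovici \cite{GI}, and Last and Simon \cite{LaS}. Lindner and Seidel \cite{LiS} removed the closure and the uniform invertibility condition on $\mathbb Z^d$. Our way of obtaining uniformity is modeled on the older argument for operators on $\ell^1$, see \cite{Li}. HVZ theorems for quantum fields, such as those of \cite{DG,Ge}, concern perturbations of a free field on a fixed Fock space.

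For spin systems, the spectral results closest to ours are perturbative. Yarotsky \cite{Ya} constructs quasi-particles at weak coupling, and \cite{BHM,MZw,NSY} prove stability of the gap near a given frustration free model. The general framework of \cite{BDN} takes the shape of the spectrum as a hypothesis. We know of no published Fredholm criterion or formula for the essential spectrum in the present generality.

The proof borrows several ideas. Lemma \ref{lm:bu} is due to Buchholz \cite{Bu}, and the limits in Section \ref{s:null} are a variant of the particle weights of \cite{BPS}. The contraction argument of Section \ref{s:par} descends from the Dobrushin--Shlosman criterion \cite{DS}, with the oscillation seminorms of \cite{MZe}. Lindblad generators with energy lowering jumps are used for ground state preparation in \cite{DCL,Zh}. Finally, Theorem \ref{th:chain} uses the theorem of De Roeck, Fraas and Carvalho \cite{DFC} stated in Subsection \ref{ss:reg}. Theorem \ref{th:main} does not depend on it.

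\PAR
{\bf Plan of the paper.} Section \ref{s:pre} collects notations and standard facts. In Section \ref{s:null} we study the operators which annihilate a ground state, and in Section \ref{s:par} we construct the parametrix. Theorem \ref{th:main} is proved in Section \ref{s:loc}. Section \ref{s:app} contains the criteria of regularity, the proof of Theorem \ref{th:chain} and some examples. The Appendix gives the proof of Buchholz's lemma.

\section{Preliminaries}\label{s:pre}

\PAR
Let $\tr_Y$ be the normalized partial trace over $Y$, and let $o_y(A)=\|A-\tr_yA\|$ be the \emph{oscillation} of $A$ at $y$. The maps $\tr_y$ are commuting contractions, and $\tr_y$ is the mean of the conjugations by the unitaries $u\in\A_{\{y\}}$. Hence
\begin{equation}\label{eq:osc}
o_y(A)\le\sup_u\|[A,u]\|\le2o_y(A),\qquad \|A-\tr_YA\|\le\sum_{y\in Y}o_y(A).
\end{equation}
We set $\|A\|_{s,x}=\|A\|+\sup_y\br{y-x}^so_y(A)$ and $\|A\|_s=\|A\|_{s,0}$. These norms are submultiplicative up to a constant. The elements for which they are all finite form a Fr\'echet $*$-algebra $\Ai$, stable under inversion, in which the local elements are dense. Bounded subsets of $\Ai$ are relatively compact, so their topology is the norm topology. A family $(A_i)$ is \emph{localized at} $(x_i)$ if $\sup_i\|A_i\|_{s,x_i}<\infty$ for each $s$.

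Up to a scalar, $C\in\Ai$ is the sum over $r\geq 0$ of the elements $\tr_{X_r^c}C-\tr_{X_{r-1}^c}C\in\A_{X_r}$, whose norms are at most $\sum_{|y|=r}o_y(C)$. Therefore
\begin{equation}\label{eq:com}
\|[A,C]\|\le2\sum_zt_z(C)\,o_z(A),\qquad t_z(C):=\sum_{|y|\ge|z|}o_y(C).
\end{equation}

\begin{lemma}\label{lm:res}
If $K^*K\le D$ and $\|K\|_{4s},\|D\|_{4s}<\infty$, then $\|\eta K(D+\eta)^{-1}\|_s\to0$ as $\eta\downarrow0$.
\end{lemma}
\begin{proof}
This operator has norm at most $\eta^{1/2}$. By \eqref{eq:osc}, its oscillation at $y$ is at most $C\min(\eta^{1/2},\eta^{-1}\br y^{-4s})\le C\eta^{1/8}\br y^{-s}$.
\end{proof}

A state is \emph{normal} with respect to $\omega$ if it is given by a density matrix in the GNS representation of $\omega$.

\begin{lemma}\label{lm:nor}
If $\omega$ is pure and the norm of $\vf-\omega$ on $\A_{X_R^c}$ tends to $0$ as $R\to\infty$, then $\vf$ is normal with respect to $\omega$.
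\end{lemma}
\begin{proof}
Since $\A$ is a matrix algebra over $\A_{X_R^c}$, disjoint representations of $\A$ have disjoint restrictions to $\A_{X_R^c}$. So the norm in question bounds the mass of the part of $\vf$ disjoint from $\omega$.
\end{proof}

\PAR
The Lieb--Robinson bound \cite{BR,NSY}, together with \eqref{eq:osc} and \eqref{eq:com}, gives $\|\alpha_tA\|_s\le C_s\br t^{n_s}\|A\|_s$ uniformly in $\Phi\in\cI$. It also shows that $\alpha_tA$ is norm continuous in $(\Phi,t)$. For $g\in C_c^\infty(\mathbb R)$ write $g(E)=\int\check g(t)e^{itE}dt$ and set
$$A^g=\int\check g(t)\,\alpha_t(A)\,dt.$$
Then $\|A^g\|_s\le C_{s,g}\|A\|_s$. For $A\in\Ai$, the element $A^g\in\Ai$ depends continuously on $\Phi$, $A$ and $g$, and $A^{g(\cdot/M)}\to g(0)A$ in $\Ai$ as $M\to\infty$.

The \emph{transfer} of $A$ is the support of the distribution $g\mapsto A^g$. The transfer of $A^g$ lies in $\supp g$. Compact transfers add under multiplication and change sign under taking adjoints. In a positive energy representation, an operator with transfer in a compact set $\Delta$ maps vectors with spectral support in $\Delta'$ to vectors with spectral support in $\Delta+\Delta'$.

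Let $\cS_E$ be the set of states $\vf$ such that $\vf((A^g)^*A^g)=0$ whenever $\supp g\subset(-\infty,-E)$. It is a weak$^*$ closed face of the state space. The elements of $\bigcup_E\cS_E$ are the states \emph{of finite energy}. We use the following standard facts, see \cite{Ar,Bo,BR}.
\begin{itemize}
\item[(a)] $\cS_0$ is the set of ground states, and it is not empty. If $\Phi_n\to\Psi$, every limit of ground states of $\Phi_n$ is a ground state of $\Psi$.
\item[(b)] In a positive energy representation with $e=\inf\sigma(K)$, a unit vector with spectral support in $[e,e+E]$ defines a state in $\cS_E$. Conversely (Borchers--Arveson), the GNS representation of $\vf\in\cS_E$ has positive energy, and $K\geq0$ can be chosen so that the cyclic vector has spectral support in $[0,E]$.
\item[(c)] In the GNS space of a ground state, a density matrix which defines a state in $\cS_E$ is supported by $1_{[0,E]}(H)$. Indeed, $\br{\Omega,A^g\xi}=\br{A^*\Omega,g(-H)\xi}$.
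\end{itemize}
By (b), $\Phi$ has one sector if and only if all states of finite energy are normal with respect to one pure ground state. If this state is gapped, it is the only ground state by (c).

\begin{lemma}[Buchholz]\label{lm:bu}
Let $\ve>0$, let the $B_x$ have compact transfer in $(-\infty,-\ve]$, and let $\|B_x\|_{2d+1,x}\le1$ for all $x\in X$. In any positive energy representation, $\sum_x\|B_x\psi\|^2\le C(1+E/\ve)\|\psi\|^2$ if $\psi$ has spectral support in $[0,E]$.
\end{lemma}

\PAR\label{ss:frame}
An element $L\in\Ai$ is \emph{null} for a state $\omega$ if $L\Omega=0$. Assume that $\omega$ is short-range entangled, with $\beta$ as in \eqref{eq:sre}. By \eqref{eq:osc} and \eqref{eq:com},
\begin{equation}\label{eq:beta}
o_y(\beta^{\pm1}A)\le\sum_zf(y-z)\,o_z(A).
\end{equation}
Let $p_x$ be the largest null projection in $\beta(\A_{\{x\}})$. For finite $Y$ put
$$\Pi_Y=\prod_{y\in Y}(1-p_y),\qquad Q_Y=1-\Pi_Y,\qquad N_Y=\sum_{y\in Y}p_y\ge Q_Y.$$
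For $A\in\beta(\A_Y)$ we have $\|A\Pi_Y\|=\|A\Omega\|$. Hence $\|L\Pi_{x+X_r}\|\le C\br r^{d-s}\|L\|_{s,x}$ if $L$ is null and $s>d$. Writing $L=\sum_{r\ge0}L\Pi_{x+X_{r-1}}Q_{x+X_r}$ we get, for every state $\vf$ and every null $L$,
\begin{equation}\label{eq:gen}
\vf(L^*L)^{1/2}\le C\|L\|_{s,x}\sum_{r\ge0}\br r^{d-s}\,\vf(N_{x+X_r})^{1/2}.
\end{equation}

The \emph{reset} $\cR_Y:\A\to\beta(\A_{Y^c})$ is the partial expectation in the state $\omega$ over the factor $\beta(\A_Y)$. Let $Y$ be finite, and let $L_0=\Pi_Y,L_1,L_2,\dots$ be the first row of a system of matrix units of $\beta(\A_Y)$. Then $\cR_YA=\sum_jL_j^*AL_j$, $\sum_jL_j^*L_j=1$, and $L_j=L_jQ_Y$ for $j\ne0$.

\section{Null operators}\label{s:null}

\PAR
The next proposition examines an excitation near a point $x_n$ at which it may be present only with very small probability. It will be used twice.

Let $\omega$ be a ground state of $\Phi$ and let $x_n.\Phi\to\Psi$, where $\Psi$ has one sector and a gapped ground state $\omega'$, with GNS vector $\Omega'$. By (a), $\omega\circ\tau_{x_n}\to\omega'$. Let $\phi_n$ be vectors, not necessarily bounded, in representations $\pi_n$. Assume that for some $C,s$ and all $L$ which are null for $\omega$,
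\begin{equation}\label{eq:temp}
\|\pi_n(L)\phi_n\|\le C\|L\|_{s,x_n}.
\end{equation}
Fix a free ultrafilter on $\mathbb N$. Let $\mathscr F$ be the algebra of sequences localized at $(x_n)$, and let $\mathscr N\subset\mathscr F$ be the left ideal of sequences of null elements. For $A\in\mathscr F$ the limit $A_\infty=\lim\tau_{-x_n}A_n$ along the ultrafilter exists in $\Ai$. We have $(A^g)_\infty=(A_\infty)^g$, where the right hand side refers to the dynamics of $\Psi$. For $L\in\mathscr N$, let $T(L)$ be the class of $(\pi_n(L_n)\phi_n)_n$ in the ultraproduct of the Hilbert spaces. Then
\begin{equation}\label{eq:T}
\|T(L)\|\le C\|L_\infty\|_s,\qquad T(AL)=\pi(A_\infty)T(L),
\end{equation}
where $\pi$ is the ultraproduct of the representations $\pi_n\circ\tau_{x_n}$.

\begin{proposition}\label{pr:blow}
Assume that $T\ne0$, and that there is $E\ge0$ such that $T(A^g)=0$ whenever $A\in\mathscr F$ and $\supp g\subset(-\infty,-E)$. Then for each $\ve>0$ there are $L\in\mathscr N$ and $g$ such that $\supp g$ has diameter less than $\ve$, $T(L^g)\ne0$, and $-\supp g$ meets $\sigma^+(H_\Psi)$.
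\end{proposition}
\begin{proof}
By \eqref{eq:T}, $T(L^{g(\cdot/M)})\to g(0)T(L)$. So there is $L$ with $T(L)\ne0$ whose terms have transfer in some interval $[-M,M]$. If $\supp g\subset(-\infty,-E-M)$, then $A^gL$ has compact transfer in $(-\infty,-E)$, hence $\pi(A_\infty^g)T(L)=0$. Thus $T(L)$ defines a state of finite energy for $\Psi$, and it generates a multiple of the GNS representation of $\omega'$. This subrepresentation contains a unit vector $\zeta$ whose state is $\omega'$, and $\br{\zeta,T(AL)}\ne0$ for some $A\in\mathscr F$.

We rename $AL$ as $L$, cut off its transfer again, and use a finite partition of unity. This gives $g$ with support of diameter less than $\ve$ such that $K=L^g$ satisfies $\br{\zeta,T(K)}\ne0$. The vector $K_\infty^*\Omega'$ is orthogonal to $\Omega'$ and has spectral support in $-\supp g$. It remains to show that it is not zero.

Suppose that it is zero, so that $\pi(K_\infty^*)\zeta=0$. For $\eta>0$ the sequence $K^{(\eta)}=\eta(KK^*+\eta)^{-1}K$ belongs to $\mathscr N$, and \eqref{eq:T} gives $\br{\zeta,T(K^{(\eta)})}=\br{\zeta,T(K)}$. But $T(K^{(\eta)})\to0$ as $\eta\downarrow0$, by \eqref{eq:T} and Lemma \ref{lm:res} applied to $K_\infty^*$. This is a contradiction.
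\end{proof}

\PAR
Let $\mathscr J_\Phi$ be the left ideal of $\Ai$ which consists of the finite sums $\sum_kC_kA_k^{g_k}$ with $C_k,A_k\in\Ai$ and $\supp g_k\subset(-\infty,0)$. From now on, until the end of Section \ref{s:loc}, $\cK$ is as in Theorem \ref{th:main}.

\begin{proposition}\label{pr:dense}
Let $\Phi\in\cK$. Each element which is null for its ground state is a limit in $\Ai$ of elements of $\mathscr J_\Phi$.
\end{proposition}
\begin{proof}
If $L$ is null then $LQ_{X_r}\to L$ in $\Ai$, and $Q_{X_r}$ belongs to the left ideal generated by the $p_y$. So, after a translation, it suffices to treat $p_0$.

Choose a dense sequence $(A_k,g_k)$ in $\Ai\times C_c^\infty(-\infty,0)$. Set $B_{y,k}=(\tau_yA_k)^{g_k}$ and $D_{y,n}=\sum_{k\le n}B_{y,k}^*B_{y,k}$. Fix $m>d$. We claim that for some $n$,
\begin{equation}\label{eq:det}
p_0\le D:=n\sum_y\br y^{-m}D_{y,n}.
\end{equation}
Otherwise there is, for each $n$, a state $\vf_n$ which violates this inequality. Let $x_n$ maximize $\br y^{-m}\vf_n(p_y)$ and put $\ve_n=\vf_n(p_{x_n})>0$. Then
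$$\vf_n(p_y)\le\ve_n\br{y-x_n}^m,\qquad \vf_n(D_{x_n,n})\le\ve_n/n.$$
Let $\phi_n$ be the GNS vector of $\vf_n$ divided by $\ve_n^{1/2}$. The first inequality and \eqref{eq:gen} give \eqref{eq:temp}. Along a subsequence, $x_n.\Phi\to\Psi\in\cK$.

We have $\|T((p_{x_n})_n)\|=1$. The second inequality gives $T((B_{x_n,k})_n)=0$ for all $k$. By \eqref{eq:T} and density, $T(A^g)=0$ for all $A\in\mathscr F$ if $\supp g\subset(-\infty,0)$. This contradicts Proposition \ref{pr:blow} with $\ve$ smaller than the gap of $\Psi$, and proves \eqref{eq:det}.

Since $\|D\|_m<\infty$, Lemma \ref{lm:res} shows that $p_0(D+\eta)^{-1}D\to p_0$ in $\|\cdot\|_{m/4}$. Now fix $\eta$ and replace $D$ by the finite partial sums of \eqref{eq:det}. We get elements of $\mathscr J_\Phi$ which converge in norm to $p_0(D+\eta)^{-1}D$ and are bounded in $\|\cdot\|_m$. They therefore converge in $\|\cdot\|_{m/4}$. As $m$ is arbitrary, the proof is complete.
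\end{proof}

\section{A parametrix}\label{s:par}

\PAR
For $J\in\Ai$ let
$$\cD_JA=J^*AJ-\tfrac12(J^*JA+AJ^*J)=\tfrac12\big(J^*[A,J]+[J^*,A]J\big).$$
A \emph{generator} is a finite sum $\cL=\sum_i\cD_{J_i}$, and the $J_i$ are its \emph{jumps}. The maps $e^{t\cL}$, $t\ge0$, are unital and completely positive, hence contractions. In the setting of Subsection \ref{ss:frame}, $\cR_Y-1=\sum_j\cD_{L_j}$ for finite $Y$. Since $\cD_{\Pi_Y}=\cD_{Q_Y}$, this is a generator with null jumps.

Let $o_y'(A;V)$ be the right derivative at $t=0$ of the convex function $o_y(A+tV)$. It is sublinear in $V$, and it is at most $o_y(A+V)-o_y(A)\le2\|V\|$. A real matrix $M$ is a \emph{majorant} of $\cL$ if
$$o_y'(A;\cL A)\le\sum_zM(y,z)\,o_z(A)\qquad\text{for all }A\in\A,\ y\in X.$$
We have $(1-\tr_y)(1+t\cL)=(1+t\cL)(1-\tr_y)-t[\tr_y,\cL]$ and $\|1+t\cL\|\le1+O(t^2)$. Therefore
\begin{equation}\label{eq:far0}
o_y'(A;\cL A)\le\|[\tr_y,\cL]A\|.
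\end{equation}
From \eqref{eq:com} we get
\begin{equation}\label{eq:near}
\|(\cD_J-\cD_L)A\|\le\sum_zc_z(J,L)\,o_z(A),
\end{equation}
where $c_z(J,L)=2\|J-L\|t_z(J)+2\|L\|t_z(J-L)$. Since $\tr_y$ commutes with $\cD_{\tr_yJ}$, this implies
\begin{equation}\label{eq:far}
\|[\tr_y,\cD_J]A\|\le2\sum_zc_z(J,\tr_yJ)\,o_z(A).
\end{equation}
Note that $o_u(J-\tr_yJ)\le2\min(o_u(J),o_y(J))$. Hence, if $s>2d$ and $\|J\|_s,\|L\|_s\le a$,
\begin{equation}\label{eq:c}
c_z(J,L)\le Ca\|J-L\|_s\br z^{d-s},\qquad c_z(J,\tr_yJ)\le Ca^2\br y^{-s/2}\br z^{d-s/2}.
\end{equation}

\PAR
Define $\ve_0$ by $\ve_0\sum_z\br z^{-d-1}=1/2$.

\begin{proposition}\label{pr:gen}
There are a closed neighborhood $\cU$ of $\cK$, a number $\delta>0$, and generators $\cL^\Phi$, $\Phi\in\cU$, with the following properties.\\
{\rm(1)} Each jump of $\cL^\Phi$ is a finite sum $\sum_kC_kB_k$, where $B_k=A_k^{g_k}$ for the dynamics of $\Phi$ and $\supp g_k\subset(-\infty,-\delta)$. The total number of terms is bounded, and $B_k,C_k$ stay in a bounded subset of $\Ai$.\\
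{\rm(2)} $\cL^\Phi$ has a majorant $M$ such that, with $f$ independent of $\Phi$,
\begin{equation}\label{eq:col}
|M(y,z)|\le f(y)f(z),\qquad \sum_yM(y,z)\le-1_{\{0\}}(z)+\ve_0\br z^{-d-1}.
\end{equation}
\end{proposition}
\begin{proof}
By compactness it suffices to work near one point $\Phi^0\in\cK$. Let $\cR_Y$ be the resets associated with its ground state.

\emph{Step 1: one reset.} In a product state, the partial expectation over $Y$ removes the oscillations at the sites of $Y$ and does not increase the others. So \eqref{eq:beta} gives, uniformly in $Y$,
\begin{equation}\label{eq:in}
o_y(\cR_YA)\le\sum_{u\notin Y}\sum_zf(y-u)f(u-z)\,o_z(A).
\end{equation}
We also have $o_y(\cR_YA)\le o_y(A)+\|[\tr_y,\cR_Y]A\|$. Write $\cR_Y=\prod_{u\in Y}\cR_{\{u\}}$ and use the Leibniz rule. The last norm is then at most $\sum_{u\in Y}\|[\tr_y,\cR_{\{u\}}]\cR_{Y_u}A\|$ for certain sets $Y_u\subset Y$. The jumps of $\cR_{\{u\}}-1$ are localized at $u$, so \eqref{eq:far}, \eqref{eq:c} and \eqref{eq:in} give
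\begin{equation}\label{eq:out}
o_y(\cR_YA)-o_y(A)\le\sum_{u\in Y}\sum_zf(y-u)f(u-z)\,o_z(A).
\end{equation}
Take $Y=X_R$, and use \eqref{eq:in} for $y\in Y$ and \eqref{eq:out} for $y\notin Y$. We see that $\cR_{X_R}-1$ has the majorant
$$M_R(y,z)=-1_{X_R}(y)1_{\{y\}}(z)+{\sum_u}'f(y-u)f(u-z),$$
where $u$ is restricted by the condition that exactly one of $u,y$ belongs to $X_R$. For such pairs $|y-u|+|u-z|\ge\big||z|-R\big|$. Hence
$$\sum_yM_R(y,z)\le-1_{X_R}(z)+f(|z|-R).$$

\emph{Step 2: averaging over the radius.} For $R_0\ge1$ put $\lambda_R=(R+R_0)^{-d-3}$ and $W(s)=\sum_{R\ge s}\lambda_R$. We have $\lambda_R\le\br{R-s}^{d+3}\lambda_s$ and $\lambda_s\le(d+2)W(s)/R_0$. Therefore
\begin{equation}\label{eq:W}
\sum_{R\ge0}\lambda_Rf(s-R)\le CR_0^{-1}W(s),
\end{equation}
with $C$ independent of $R_0$. Fix $R_0\ge2C$ and set
$$\cL^0=\frac2{W(0)}\sum_{R=0}^{R_1}\lambda_R(\cR_{X_R}-1).$$
The same combination $M^0$ of the $M_R$ is a majorant of $\cL^0$, and
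$$\sum_yM^0(y,z)\le\frac{-W(|z|)+2W(\max(|z|,R_1+1))}{W(0)}.$$
Since $W(s)=O(s^{-d-2})$, this is at most $-1_{\{0\}}(z)+\frac13\ve_0\br z^{-d-1}$ if $R_1$ is large enough.

\emph{Step 3: perturbation.} Write $\cL^0=\sum_i\cD_{L_i}$ with null $L_i$, and let $\cL=\sum_i\cD_{J_i}$ with $\|J_i-L_i\|_{4d+2}\le\eta\le1$. For $r\ge R_1$, the estimates \eqref{eq:far0}--\eqref{eq:far} show that $\cL$ has the majorant
$$M(y,z)=\begin{cases}M^0(y,z)+2\sum_ic_z(J_i,L_i)&\text{if }|y|\le r,\\ 2\sum_ic_z(J_i,\tr_yJ_i)&\text{if }|y|>r.\end{cases}$$
The omitted rows of $M^0$ are non-negative. By \eqref{eq:c}, the column sums of $M$ exceed those of $M^0$ by at most $C(r^d\eta+r^{-1})\br z^{-d-1}$. We choose first $r$ and then $\eta$ so that the second inequality in \eqref{eq:col} holds.

By Proposition \ref{pr:dense}, there are $J_i=\sum_kC_kA_k^{g_k}\in\mathscr J_{\Phi^0}$ with $\|J_i-L_i\|_{4d+2}\le\eta/2$. We keep $C_k,A_k,g_k$ fixed and compute $A_k^{g_k}$ with the dynamics of $\Phi$. The distance remains at most $\eta$ for $\Phi$ in a closed neighborhood of $\Phi^0$, and this defines $\cL^\Phi$. The jumps stay bounded in $\Ai$, so \eqref{eq:c} gives the first inequality in \eqref{eq:col}.
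\end{proof}

\PAR\label{ss:apr}
Let $\Phi$ be an interaction such that $\Lambda=\{x\mid x.\Phi\notin\cU\}$ is finite. We put
$$\cL_x=\tau_x\cL^{x.\Phi}\tau_{-x}\quad(x\notin\Lambda),\qquad \cL_x=\tr_x-1\quad(x\in\Lambda).$$
In both cases $\cL_x$ is a generator with a majorant $M_x$ which satisfies \eqref{eq:col} translated by $x$. For $x\in\Lambda$, the only non-zero entry is $M_x(x,x)=-1$.

Fix $m=4d+2$ and $\rho\ge1$. A \emph{weight} is a positive function on $X$ such that $w(y)\le(1+|y-z|/\rho)^mw(z)$ for all $y,z$. Sums of weights are weights, and $|w(y)/w(z)-1|\le\rho^{-1}\br{y-z}^m$. So \eqref{eq:col} gives
\begin{equation}\label{eq:contr}
\sum_{x,y}w(y)M_x(y,z)\le\Big(-\frac12+\frac C\rho\Big)w(z)\le-\frac14w(z)
\end{equation}
for all weights, provided that $\rho$ is large enough. We fix such a $\rho$ and set $o_w(A)=\sum_yw(y)o_y(A)$.

\begin{theorem}\label{th:apr}
Let $w$ be a weight and let $\chi$ be a bounded linear functional on $\A$ with $\chi(1)=0$. Assume that $\sum_x|\chi(\cL_xA)|\le\theta\,o_w(A)$ whenever $o_w(A)<\infty$. Then $|\chi(A)|\le4\theta\,o_w(A)$ for all $A\in\Ai$.
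\end{theorem}
\begin{proof}
We may add $\ve(1+|y|/\rho)$ to $w$ and let $\ve\to0$ at the end. So we assume that $w(y)\to\infty$. Let $\theta'>4\theta$ and $F(A)=\operatorname{Re}\chi(A)-\theta'o_w(A)$. By \eqref{eq:osc}, the sets $\{F\ge c\}$ are norm compact in the unit ball of $\A$. Hence $F$ attains its maximum over this ball at some $A$.

The map $\cL_x$ is bounded for the norm $\|\cdot\|+o_w$, and $e^{t\cL_x}$ preserves the unit ball. Differentiating $F(e^{t\cL_x}A)\le F(A)$ at $t=0$, we get
$$\operatorname{Re}\chi(\cL_xA)\le\theta'\sum_{y,z}w(y)M_x(y,z)\,o_z(A).$$
Summation over $x$ and \eqref{eq:contr} give $-\theta\,o_w(A)\le-\frac14\theta'o_w(A)$. Thus $o_w(A)=0$, so $A$ is a scalar and $\max F=0$. The result follows by homogeneity.
\end{proof}

\section{Localizations at infinity}\label{s:loc}

In this section we prove Theorem \ref{th:main}. Let $\Phi$ and $\Lambda$ be as in Subsection \ref{ss:apr}. Choose a pure ground state $\omega$ of $\Phi$, with GNS data $\cH,\Omega,H$.

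\PAR\label{ss:fred}
We begin with the Fredholm property. Let $\vf\in\cS_\delta$ and $\chi=\vf-\omega$. If $x\notin\Lambda$, the jumps of $\cL_x$ are null for both states, so $\chi\circ\cL_x=0$. If $x\in\Lambda$, then $|\chi(\cL_xA)|\le2o_x(A)$. Theorem \ref{th:apr} with $w(y)=(1+|y|/\rho)^{-d-1}$ gives
\begin{equation}\label{eq:asym}
|\vf(A)-\omega(A)|\le CR^{-1}\|A\|,\qquad A\in\A_{X_R^c},\ \vf\in\cS_\delta.
\end{equation}
If $\Lambda$ is empty, it gives $\cS_\delta=\{\omega\}$.

By Lemma \ref{lm:nor}, all states in $\cS_\delta$ are normal with respect to $\omega$. Suppose that some state in $\cS_E$ is not normal. Its part disjoint from $\omega$, once normalized, belongs to the face $\cS_E$. By (b), the GNS representation of this part has positive energy and so has a vector state in $\cS_\delta$, which is impossible. Thus $\Phi$ has one sector.

Let $\mathcal V=1_{[0,\delta]}(H)\cH$. Its unit vectors define states in $\cS_\delta$. Take $R>2C$ in \eqref{eq:asym} and write $\cH=\mathbb C^N\otimes\cH'$, where $\A_{X_R}$ acts irreducibly on the first factor and $\A_{X_R^c}$ on the second. Let $P'$ be the support of the reduced density matrix of $\Omega$ on $\cH'$; its rank is at most $N$. By \eqref{eq:asym} and Kaplansky's density theorem, $\|(1\otimes P')\psi\|^2\ge\frac12\|\psi\|^2$ on $\mathcal V$. Hence
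\begin{equation}\label{eq:fin}
\dim\mathcal V<\infty.
\end{equation}
So $\Phi$ is Fredholm. If $\Lambda$ is empty, then $\mathcal V=\mathbb C\Omega$, which proves part (1) of the theorem. Since $\cU$ is closed, part (1) applies to every $\Psi\in\ell(\Phi)$.

\PAR
We show next that a state of bounded energy differs from $\omega$ by a summable amount. Let $\gamma=\min\sigma^+(H)$, which is positive by \eqref{eq:fin}. We call a unit vector \emph{narrow} if its spectral support lies in an interval of length less than $\min(\gamma,\delta/2)$. The state defined by $\psi$ is denoted by $\vf_\psi$.

For $x\notin\Lambda$, let $B_{x,k}$ be the factors $\tau_xB_k$ which occur in the jumps of $\cL_x$, and put $b(x)=\max_k\|B_{x,k}\psi\|$. Put $b(x)=0$ on $\Lambda$.

\begin{proposition}\label{pr:count}
Let $\psi$ be narrow, with spectral support in $[0,E]$. There is a function $a\ge0$ with $\sum_x(a(x)^2+b(x)^2)\le C_E$ such that, for all $A\in\Ai$ and all $x_0$,
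\begin{gather*}
|\vf_\psi(A)-\omega(A)|\le C_E\,\mu(x_0)\,\|A\|_{5d+3,x_0},\\
\mu(x_0):=\br{x_0}^{-d-1}+\sum_x\br{x-x_0}^{-d-1}a(x)b(x).
\end{gather*}
In particular $\sum_x\mu(x)\le C_E$. The constants do not depend on $\psi$.
\end{proposition}
\begin{proof}
Choose $g\in C_c^\infty(-\infty,0)$ equal to $1$ near $[-E-\delta,-\delta/2]$, and set
$$a(x)=\sup\{\|V^g\psi\|\mid\|V\|_{2d+1,x}\le1\}.$$
The bound on $a$ and $b$ follows from Lemma \ref{lm:bu}.

We apply Theorem \ref{th:apr} to $\chi=\vf_\psi-\omega$ and $w(y)=(1+|y-x_0|/\rho)^m$. Let $o_w(A)\le1$. After subtracting a scalar we have $\|A\|_{m,x_0}\le C$. For $x\in\Lambda$ we get $|\chi(\cL_xA)|\le2o_x(A)\le C\br{x_0}^{-m}$.

Let $x\notin\Lambda$. Then $\omega(\cL_xA)=0$. For a jump $J=\sum_kC_kB_{x,k}$ of $\cL_x$,
$$2\vf_\psi(\cD_JA)=\br{J\psi,[A,J]\psi}+\br{[A^*,J]\psi,J\psi}.$$
So it suffices to estimate $\br{B_{x,k}\psi,V\psi}$ with $V=C_k^*[A,J]$.

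By \eqref{eq:com}, $\|V\|\le C\br{x-x_0}^{-m}$. Also $o_y(V)\le C(\br{y-x_0}^{-m}+\br{y-x}^{-m})$. We use the first bound for $|y-x|\le2|x-x_0|$ and the second one elsewhere, and obtain
$$\|V\|_{2d+1,x}\le C\br{x-x_0}^{-2d-1}.$$
The operator $B_{x,k}$ lowers the energy by at least $\delta$, and $\psi$ is narrow. So only the transfers of $V$ in $[-E,-\delta/2]$ contribute, and
$$|\br{B_{x,k}\psi,V\psi}|=|\br{B_{x,k}\psi,V^g\psi}|\le C\br{x-x_0}^{-2d-1}a(x)b(x).$$
Thus we may take $\theta=C\mu(x_0)$. Finally, $o_w(A)\le C\|A\|_{m+d+1,x_0}$.
\end{proof}

\begin{lemma}\label{lm:en}
If $\psi$ is narrow, then $\br{\psi,H\psi}=\sum_x(\vf_\psi-\omega)(\Phi_x)$.
\end{lemma}
\begin{proof}
Let $\Delta$ be an open interval of length less than $\min(\gamma,\delta/2)$. By Proposition \ref{pr:count}, both sides extend to bounded quadratic forms on $1_\Delta(H)\cH$. By density we may assume that $\psi=A\Omega$, where $A\in\Ai$ has compact transfer in $\Delta$. Then $A^*A$ has transfer in $(-\gamma,\gamma)$, so $A^*A\Omega\in\ker H$.

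The representation is irreducible and $\ker H$ has finite dimension. Hence some local $P_0=P_0^*$ has the compression $|\Omega\rangle\langle\Omega|$ to $\ker H$. Put $P=P_0^{g}$, with $g$ real, even, supported in $(-\gamma,\gamma)$, and $g(0)=1$. Then $P=P^*$ acts as $|\Omega\rangle\langle\Omega|$ on $\ker H$. Replacing $A$ by $AP$, we get $\psi=A\Omega$ and $A^*A\Omega=\Omega$. Therefore
$$\br{\psi,H\psi}=\sum_x\omega(A^*[\Phi_x,A])=\sum_x\big(\omega(A^*\Phi_xA)-\omega(\Phi_x)\big).\qedhere$$
\end{proof}

\PAR
We now prove the inclusion $\subset$ in \eqref{eq:main}. Let $E\in\se(H)$. Choose narrow vectors $\psi_n$ which tend weakly to zero and have spectral support in $[E-1/n,E+1/n]$. Let $a_n,b_n,\mu_n$ be given by Proposition \ref{pr:count}. We may assume that $\vf_{\psi_n}$ converges weak$^*$ to a state $\vf$.

First we show that part of the energy escapes to infinity. If $\supp g\subset(-\infty,\delta-E)$, then $A^g\psi_n\in\mathcal V$ for large $n$, so $\|A^g\psi_n\|\to0$ by \eqref{eq:fin}. Thus $\vf\in\cS_{E-\delta}$. In particular $\vf$ is normal. It is invariant under the dynamics, because $(H-E)\psi_n\to0$. So by (c) it is a mixture of eigenvectors of $H$ with eigenvalues at most $E-\delta$. Lemma \ref{lm:en} gives
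$$\sum_x(\vf-\omega)(\Phi_x)\le E-\delta,\qquad \lim_n\sum_x(\vf_{\psi_n}-\omega)(\Phi_x)=E,$$
and all these series converge absolutely.

It follows that $\liminf_n\sum_{|x|>R}\mu_n(x)\ge c>0$ for all $R$. The contribution to this sum of the term $\br x^{-d-1}$, and of the values of $a_nb_n$ on any fixed finite set, tends to zero as $R\to\infty$, uniformly in $n$. So the same lower bound holds for $a_nb_n$, with another constant. By the Schwarz inequality it also holds for $b_n^2$. Hence there are $R_n\to\infty$ and $c'>0$ such that, for large $n$,
$$\sum_{|x|>R_n}b_n(x)^2\ge c'\sum_x\mu_n(x).$$
We can therefore choose $x_n$ with $|x_n|>R_n$ and $b_n(x_n)^2\ge c'\mu_n(x_n)$. Along a subsequence, $x_n.\Phi\to\Psi\in\ell(\Phi)$.

We apply Proposition \ref{pr:blow} to $\phi_n=\mu_n(x_n)^{-1/2}\psi_n$. Condition \eqref{eq:temp} is Proposition \ref{pr:count} for $A=L^*L$. By the choice of $x_n$, $T$ does not vanish on a suitable sequence $(B_{x_n,k_n})_n$. If $\supp g\subset(-\infty,-E)$, then $T(A^g)=0$, since $H\ge0$.

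Given $\ve>0$, we thus obtain $L$ and $g$ as in that proposition. Since $L_n^g\psi_n\ne0$ for infinitely many $n$, the set $E+\supp g$ meets $\sigma(H)$. The set $-\supp g$ meets $\sigma^+(H_\Psi)$. So the distance from $E$ to $\sigma(H)+\sigma^+(H_\Psi)$ is at most $\ve$. This set does not depend on $\ve$, and it is closed, being a sum of two closed subsets of $[0,\infty)$. Hence it contains $E$.

\PAR
It remains to prove the inclusion $\supset$. Let $x_n\to\infty$ with $x_n.\Phi\to\Psi$, and let $E_1\in\sigma(H)$, $E_2\in\sigma^+(H_\Psi)$ and $0<\ve<E_2$. Let $\omega'$ be the ground state of $\Psi$, with GNS vector $\Omega'$. Choose a unit vector $\psi\in\cH$ with spectral support within $\ve$ of $E_1$. Choose $g$ supported within $\ve$ of $E_2$ and a local $A$ such that $\|g(H_\Psi)A\Omega'\|=1$.

The bounded sequence $C_n=(\tau_{x_n}A)^g$ commutes asymptotically with $\A$. By irreducibility, the weak limit points of $C_n$ and of $C_n^*C_n$ are scalars. Since $\omega\circ\tau_{x_n}\to\omega'$, these scalars are $0$ and $1$ respectively. So $C_n\psi\to0$ weakly and $\|C_n\psi\|\to1$. The spectral support of $C_n\psi$ is within $2\ve$ of $E_1+E_2$. As $\ve$ is arbitrary, $E_1+E_2\in\se(H)$.

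This proves \eqref{eq:main}. All the sets $\sigma^+(H_\Psi)$ lie in $[\delta,\infty)$, so Corollary \ref{co:hvz} follows by finitely many applications of \eqref{eq:main}. Theorem \ref{th:main} is proved.\qed

\section{Applications}\label{s:app}

\PAR\label{ss:reg}
{\bf Criteria of regularity.} We use the main theorem of \cite{DFC}: \emph{on $\mathbb Z$, each gapped ground state of a bounded interaction of finite range is a pure product state composed with the time one evolution of an exponentially decaying time dependent interaction.} By the Lieb--Robinson bound, such an evolution and its inverse satisfy \eqref{eq:sre}.

\begin{proposition}\label{pr:reg}
Let $\omega$ be a gapped ground state of $\Phi$. Then $\Phi$ is regular in each of the following cases.\\
{\rm(1)} $d=1$, and each $\Psi\in\ell(\Phi)$ has only one ground state.\\
{\rm(2)} $\omega$ is short-range entangled, and there is $c>0$ such that $H\ge cN_Y$ for all finite $Y$.
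\end{proposition}
\begin{proof}
In both cases $\omega$ is short-range entangled. Let $\vf\in\cS_E$. For $A\in\beta(\A_Y)$ we have $|\vf(A)-\omega(A)|\le4\|A\|\vf(Q_Y)^{1/2}$. By Lemma \ref{lm:nor}, applied to $\vf\circ\beta$, it suffices to prove that
\begin{equation}\label{eq:goal}
\sup\{\vf(Q_Y)\mid Y\subset X_R^c\text{ finite}\}\to0\qquad(R\to\infty).
\end{equation}

Let $\gamma$ be the gap. As in \cite{Ki}, put $h_x=\Phi_x^g-\omega(\Phi_x)$, with $g$ real, even, supported in $(-\gamma,\gamma)$, and $g(0)=1$. The $h_x$ are self-adjoint, null and localized at $x$, and $\partial=\sum_x[h_x,\cdot]$ on $\Ai$. For a cube $I=x+X_r$ set
$$h_I=\cR_{(x+X_r)^c}h_x-\cR_{(x+X_{r-1})^c}h_x.$$
Resets preserve null elements. So $h_I\in\beta(\A_I)$ is self-adjoint and null, $\|h_I\|\le f(r)$, and $\partial=\sum_I[h_I,\cdot]$. Note that any self-adjoint null $h\in\beta(\A_Y)$ satisfies $h=Q_YhQ_Y$, hence $\pm h\le\|h\|N_Y$.

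For finite $Y$, the operator $H_Y=\sum_I\cR_{Y^c}h_I\in\beta(\A_Y)$ has the same quadratic form as $H$ on $\beta(\A_Y)\Omega$. So $H_Y\ge\gamma Q_Y$, and $H_Y\ge cN_Y$ in case (2).

Represent $\vf$ as in (b), with cyclic vector $\xi$ and generator $K\ge0$. Let $L_j$ be the matrix units which define $\cR_Y$. Then
$$0\le\sum_j\br{L_j\xi,KL_j\xi}\le E+\sum_j\vf(L_j^*\partial L_j)=E-\sum_I\vf(h_I-\cR_Yh_I).$$
Let $Y$ be the disjoint union of sets $Y_i$. Call a cube $I$ \emph{cut} if it meets $Y$ and is contained in no $Y_i$. If $I$ is not cut, then $h_I-\cR_Yh_I=\sum_i\cR_{Y_i^c}h_I$. In any case, each of $h_I$, $\cR_Yh_I$ and $\sum_i\cR_{Y_i^c}h_I$ lies between $\pm\|h_I\|N_I$. Hence
\begin{equation}\label{eq:box}
\sum_i\vf(H_{Y_i})\le E+3\sum_{I\text{ cut}}\|h_I\|\,\vf(N_I).
\end{equation}

\emph{Case} (1). Let $x_n\to\infty$ and $x_n.\Phi\to\Psi$. By Lemma \ref{lm:bu}, $\|(\tau_{x_n}A)^g\xi\|\to0$ if $A\in\Ai$ and $\supp g\subset(-\infty,0)$. So every limit point of $\vf\circ\tau_{x_n}$ is a ground state of $\Psi$, and therefore equals $\lim\omega\circ\tau_{x_n}$. The set $\{\tau_{-x}p_x\}$ is relatively compact and $\omega(p_x)=0$. It follows that $\vf(p_x)\to0$ as $x\to\infty$.

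Consequently $e(x)=3\sum_{I\ni x}\|h_I\|\vf(N_I)$ also tends to zero. Choose a strictly increasing sequence $(x_i)_{i\in\mathbb Z}$ of sites with $\sum_ie(x_i)<\infty$, and let $Y_i=[x_i,x_{i+1})$. Applying \eqref{eq:box} to finitely many consecutive intervals, we get
$$\gamma\sum_i\vf(Q_{Y_i})\le E+\sum_ie(x_i)<\infty.$$
This implies \eqref{eq:goal}.

\emph{Case} (2). We apply \eqref{eq:box} to the single set $X_R$ and obtain
$$c\,\vf(N_{X_R})\le E+\sum_yf(|y|-R)\,\vf(p_y).$$
Multiply by $\lambda_R$, sum over $R$, and use \eqref{eq:W}. For large $R_0$ this gives $\sum_yW(|y|)\vf(p_y)\le2EW(0)/c$. Since $W(|y|)/W(0)\to1$ as $R_0\to\infty$, we get $\sum_y\vf(p_y)\le2E/c$, and \eqref{eq:goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:chain}]
If $\Psi\in\ell(\Phi)$, then $\ell(\Psi)\subset\ell(\Phi)$. So $\Psi$ is regular by Proposition \ref{pr:reg}(1), and Theorem \ref{th:main} applies with $\cK=\ell(\Phi)$.
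\end{proof}

\PAR
{\bf One particle operators.} Let $S$ be a bounded self-adjoint operator of finite range on $\ell^2(X)$. Take $q=2$ and the formal Hamiltonian
$$\sum_{x,y}S_{xy}\sigma_x^+\sigma_y^-+\nu\sum_x\sigma_x^+\sigma_x^-.$$
For large $\nu$, this interaction and its localizations satisfy Proposition \ref{pr:reg}(2) with the empty state. The part of the spectrum in $(0,3\nu/2)$ is that of $\nu+S$ in the one particle subspace. So \eqref{eq:main} says that $\se(S)$ is the union of the spectra of the localizations of $S$. For such operators we recover the theorem of \cite{RRS,GI} in the sharp form of \cite{LiS}.

\PAR
{\bf Slowly oscillating interactions.} Let $\lambda\mapsto\Psi^\lambda$ be a continuous family of regular translation invariant interactions, indexed by a compact metric space. For $d=1$ it suffices that each $\Psi^\lambda$ have a unique ground state and that it be gapped. Let $\Phi_x=\Psi_x^{\lambda(x)}$, and assume that the distance between the values of $\lambda$ at neighboring sites tends to zero at infinity.

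The localizations of $\Phi$ are then the $\Psi^\lambda$ with $\lambda$ a limit point at infinity of $\lambda(x)$. Hence $\Phi$ is Fredholm, and $\Sigma$ is generated by the excitation spectra of these homogeneous systems. If the distance between neighboring values is small enough everywhere, Theorem \ref{th:main}(1) shows that $\Phi$ has a unique ground state, which is gapped, however large the total variation of $\lambda$ is.

\PAR
{\bf Sparse defects.} Let $\Psi$ be a translation invariant chain with a unique ground state, which is gapped. Any modification $\Psi^V$ of $\Psi$ on a finite set is Fredholm by Theorem \ref{th:chain}. Consider a compact family of such modifications, supported in a fixed finite set, for each of which $\ker H_{\Psi^V}$ has dimension one.

Let $\Phi$ be obtained by placing members $V_j$ of this family at sites whose mutual distances tend to infinity. Its localizations are $\Psi$ and the translates of $\Psi^V$, where $V$ is a limit point of $(V_j)$. So $\Phi$ is Fredholm, and $\Sigma$ is generated by $\sigma^+(H_\Psi)$ and the non-zero discrete eigenvalues of these operators $H_{\Psi^V}$. This is the many body version of the result on Klaus potentials in \cite{GI}. The defects need not be small.

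\appendix
\section{Appendix}

We prove Lemma \ref{lm:bu} by the argument of \cite{Bu}. We may assume that only finitely many $B_x$ are non-zero. By \eqref{eq:osc}, $\|[B_x,B_y^*]\|\le C\br{x-y}^{-d-1}$. So this symmetric matrix has row sums bounded by a constant $c$ which depends only on $d$.

Let $D=\sum_xB_x^*B_x$. Let $s(E)$ be the supremum of $\br{\psi,D\psi}$ over the vectors of norm at most one with spectral support in $[0,E]$; thus $s(E)=0$ for $E<0$. For such a vector,
$$\|D\psi\|^2=\sum_{x,y}\br{B_yB_x\psi,B_xB_y\psi}+\sum_{x,y}\br{B_x\psi,[B_x,B_y^*]B_y\psi}.$$
By the Schwarz inequality, the modulus of the first sum is at most $\sum_{x,y}\|B_xB_y\psi\|^2\le s(E-\ve)\br{\psi,D\psi}$. The modulus of the second is at most $c\br{\psi,D\psi}$. Since $\br{\psi,D\psi}\le\|D\psi\|$, we get $s(E)\le s(E-\ve)+c$. Hence $s(E)\le c(1+E/\ve)$.\qed

\end{document}
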